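# Divergence obstructs Batalin–Vilkovisky structures on Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalzig and Krähmer proved that the Hochschild cohomology of a twisted Calabi–Yau algebra is a Batalin–Vilkovisky (BV) algebra when the Nakayama automorphism is semisimple. We show that this hypothesis cannot be dropped over any field, even for noetherian Koszul Artin–Schelter regular algebras. The proof gives a general obstruction, which for Ore extensions is the σ-divergence of Shen and Guo. We deduce converses to the Kowalzig–Krähmer theorem and to its Frobenius analogue. We also give finite-dimensional Hopf counterexamples in every positive characteristic.

## 1. Introduction

The Hochschild cohomology $HH^*(A)$ of an algebra over a field $k$ is a Gerstenhaber algebra. A *generator* is a linear operator $\Delta$ of degree $-1$ such that

$$[a,b]=(-1)^{|a|+1}\big(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\big).\tag{1}$$

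We say that $A$ *is BV* if $HH^*(A)$ has a generator with $\Delta^2=0$.

### Known results

Symmetric algebras are BV (Tradler [T]), and so are Calabi–Yau algebras (Ginzburg [G]). If the Nakayama automorphism $\mu$ is diagonalizable, the same holds for twisted Calabi–Yau algebras (Kowalzig–Krähmer [KK2, Theorem 1.7]) and for Frobenius algebras (Lambre–Zhou–Zimmermann [LZZ], Volkov [Vo]). In particular, finite-dimensional Hopf algebras over an algebraically closed field of characteristic zero are BV [LZZ].

The problem is whether the hypothesis on $\mu$ is needed. Lambre, Zhou and Zimmermann asked this for Frobenius algebras, and there are two results on their question.

- Bian, Itagaki, Kou, Lyu and Zhou [BIKLZ] proved in 2026 that self-injective Nakayama algebras are BV, whether or not $\mu$ is semisimple.
- Herscovich and Li [HL, Proposition 4.15] state that there is no generator for the 12-dimensional Fomin–Kirillov algebra in characteristic $\ne2,3$. This is recorded in [BIKLZ] as a negative answer for Frobenius algebras.

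The Nakayama automorphism of the Fomin–Kirillov algebra preserves its $S_3$-grading and is therefore diagonal on the generators. I do not see how to reconcile the second statement with [LZZ, Vo], and nothing below uses it.

To my knowledge, the problem was open for twisted Calabi–Yau algebras and for finite-dimensional Hopf algebras. I also know of no earlier general condition on $\mu$ that is necessary for the BV property.

### New results

By an *AS-regular algebra* we mean a connected graded twisted Calabi–Yau algebra; see [RRZ, Lemma 1.2]. No growth condition is imposed. Nakayama automorphisms of graded algebras are taken to be graded.

**Theorem A.** *Let $A$ be an AS-regular algebra or a connected graded Frobenius algebra over any field. If $HH^*(A)$ has a generator, then $\mu|_{A_1}$ has no Jordan block of size $\ge2$ with eigenvalue $1$.*

For $q\in k^\times$, let $A^{(q)}$ be obtained by adjoining a degree-one variable $t$ with $ta=q^{\deg a}at$. In the Frobenius case, also impose $t^2=0$.

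**Theorem B.**

1. *Let $A$ be Koszul AS-regular, and let $B=A[z;\sigma,\delta]$ be a graded Ore extension with $\deg z=1$ and $\operatorname{hdet}\sigma=1$. If $HH^*(B)$ has a generator, then the σ-divergence $\nabla_\sigma\cdot\delta$ lies in $(\sigma^{-1}\mu_A-1)A_1$. When $\sigma=\mu_A$, the algebra $B$ is BV if and only if $\nabla_\sigma\cdot\delta=0$.*
2. *Let $A$ be as in Theorem A and generated in degree one. If $\mu|_{A_1}$ is unipotent, then $A$ is BV if and only if $\mu=\mathrm{id}$.*
3. *Let $A$ be as in Theorem A and generated in degree one, with $k$ algebraically closed. Then $\mu$ is diagonalizable if and only if $A^{(q)}$ is BV for every $q\in k^\times$.*

For example, take $k[x,y][z;xy\,\partial_y]$, with relations

$$[x,y]=[z,x]=0,\qquad [z,y]=xy.$$

It is a noetherian Koszul AS-regular domain, and the divergence is $x\neq0$. So over **every** field it is a twisted Calabi–Yau algebra whose Hochschild cohomology has no generator.

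In dimension two the answer is complete.

**Theorem C.** *Let $k$ be algebraically closed of characteristic $\ne2$. Let $A$ be generated in degree one and either AS-regular of dimension two or connected graded Frobenius with socle in degree two. The following are equivalent: $A$ is BV; $HH^*(A)$ has a generator; $\mu$ is diagonalizable.*

Thus the Jordan plane is not BV. Neither is the four-dimensional Frobenius algebra

$$k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy),$$

for which $\mu(x)=-x$ and $\mu(y)=-y-2x$. Both examples are minimal, since AS-regular algebras of global dimension $\le1$ and Frobenius algebras of dimension $\le3$ are commutative.

Next, let $\mathfrak g_n$ be the Lie algebra with basis $z,x_1,\dots,x_n$ and brackets $[z,x_i]=x_i$, $[x_i,x_j]=0$. In characteristic $p$, put $z^{[p]}=z$ and $x_i^{[p]}=0$.

**Theorem D.** *Let $n\ge2$. Let $H$ be $U(\mathfrak g_n)$ or, in positive characteristic, the restricted enveloping algebra $u(\mathfrak g_n)$. Then $HH^*(H)$ has a generator if and only if $n=0$ in $k$. In particular, over every field of positive characteristic there is a finite-dimensional cocommutative Hopf algebra that is not BV.*

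Finally, the restriction to eigenvalue $1$ in Theorem A is essential, and Theorem B(3) fails if one tests only $A$ itself.

**Theorem E.** *Over every field of characteristic zero there is a noetherian Koszul AS-regular algebra of dimension four that is BV and whose Nakayama automorphism is not semisimple.*

I do not obtain a necessary and sufficient condition for an arbitrary single algebra to be BV.

### The idea

Shen and Guo [SG] lift a derivation along the Koszul resolution and read off a divergence from its one-dimensional last term. That divergence is an off-diagonal entry of the Nakayama automorphism of the Ore extension.

Similarly, a hypothetical generator $\Delta$ behaves like a divergence on derivations. The last term of the resolution forces the value of $\Delta$ on the Euler derivation. An off-diagonal entry of $\mu$ at eigenvalue $1$ makes the preceding term force a different value.

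## 2. Conventions and quoted results

We use the sign conventions of [LZZ]. The cup product of cochains is the product of their values, with the Koszul sign. For a derivation $D$ and a cochain $f$,

$$[D,f](a_1,\dots,a_m)=Df(a_1,\dots,a_m)-\sum_i f(a_1,\dots,Da_i,\dots,a_m).$$

For $D\in HH^1(A)$, equation (1) reads

$$[D,b]=\Delta(Db)-\Delta(D)b+D\Delta(b).\tag{2}$$

Besides the positive results recalled above, we use four facts.

**(F1) Duality** [VdB, La, KK1]. Let $A$ be AS-regular of dimension $d$, with $\operatorname{Ext}^d_{A^e}(A,A^e)\cong A_\mu(\ell)$. Here $A_\mu$ is $A$ with its right action twisted by $\mu$. Cap product with a fundamental class gives isomorphisms

$$HH^i(A)_w\cong H_{d-i}(A,A_\mu)_{w+\ell},$$

where the outer subscripts denote internal degree. Up to sign, cup product with a class corresponds to cap product with that class. The same holds for multigradings.

**(F2)** The diagonal action of $\mu$ on the Hochschild chain complex $C_*(A,A_\mu)$ is homotopic to the identity [KK2, (2.19)].

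**(F3) Ore extensions.** If $A$ is twisted Calabi–Yau and $\sigma$ is an automorphism, then $B=A[z;\sigma,\delta]$ is twisted Calabi–Yau with $\mu_B|_A=\sigma^{-1}\mu_A$ [LWW]. If $A$ is Koszul AS-regular and $B$ is graded with $\deg z=1$, then [SG]

$$\mu_B(z)=\operatorname{hdet}(\sigma)\,z+\nabla_\sigma\cdot\delta,\qquad \nabla_\sigma\cdot\delta\in A_1.$$

Here $\operatorname{hdet}\sigma$ is the scalar by which $\sigma$ acts on the top Koszul syzygy, and $\operatorname{hdet}\mu_A=1$ [MS]. For a polynomial ring $A$, with $\sigma=\mathrm{id}$ and any $\delta$, one has $\mu_B(z)=z+\sum_i\partial\delta(x_i)/\partial x_i$ [LM].

**(F4) Koszul cochains** [BGSS, N]. Let $A=T(V)/(R)$ be Koszul, and put $W_i=\bigcap_s V^{\otimes s}\otimes R\otimes V^{\otimes(i-s-2)}$, with $W_0=k$ and $W_1=V$. Restriction of Hochschild cochains to the $W_i$ is a quasi-isomorphism to

$$K_A=\bigoplus_i\operatorname{Hom}(W_i,A)=A^!\otimes A.$$

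Up to the usual signs, it is multiplicative, and the differential of $K_A$ is the graded commutator with $\sum_jx_j^*\otimes x_j$. Here $(x_j)$ is a basis of $V$.

## 3. The obstruction

Let $A$ be as in Theorem A. It has a resolution by finitely generated graded projective bimodules. Hence $HH^*(A)=\bigoplus_wHH^*(A)_w$, and we call $w$ the *weight*.

Let $E$ be the Euler derivation, $E(a)=(\deg a)a$. Then $[E,b]=wb$ for $b$ of weight $w$.

Call $w$ *critical* if there is $b\in HH^*(A)_w$ such that

$$Eb=0\qquad\text{and}\qquad b\notin E\cdot HH^*(A)_w.$$

**Lemma 1.** *If $HH^*(A)$ has a generator, then all critical weights have the same image in $k$.*

*Proof.* The product and bracket are homogeneous for the weight. So the weight-preserving component of a generator is again a generator, and we may assume that $\Delta$ preserves weights. Then $c=\Delta(E)$ lies in $HH^0(A)_0=k$. For $b$ of weight $w$, equation (2) gives

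$$(w+c)\,b=\Delta(Eb)+E\Delta(b).$$

If $Eb=0$ and $w+c\ne0$, then $b\in E\cdot HH^*(A)_w$. Hence every critical weight equals $-c$ in $k$. ∎

The displayed identity is the BV counterpart of the Rinehart–Goodwillie homotopy formula for the Euler derivation.

**Lemma 2.** *Suppose $A$ is AS-regular, with $\ell$ as in (F1). Then $-\ell$ is critical. If $\mu|_{A_1}$ has a Jordan block of size $\geq 2$ with eigenvalue $1$, then $1-\ell$ is also critical.*

*Proof.* We use (F1) and the normalized chain complex $A_\mu\otimes A_+^{\otimes *}$.

In internal degree $0$ this complex is $k$, placed in homological degree $0$. So $HH^*(A)_{-\ell}$ is one-dimensional, and $-\ell$ is critical.

In internal degree $1$ the complex has just two terms:

$$1\otimes A_1\longrightarrow A_1,\qquad 1\otimes v\longmapsto\mu(v)-v.$$

Cap product with $E$ sends $1\otimes v$ to $\pm\mu(v)$.

The Jordan block provides a nonzero $v\in\ker(\mu-1)\cap(\mu-1)A_1$. Then $1\otimes v$ is a cycle, and its cap product with $E$ is the boundary $\pm v$. There are no $2$-chains of internal degree $1$. Therefore the class of $1\otimes v$ is nonzero and is not in the image of cap product with $E$. So $1-\ell$ is critical. ∎

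**Lemma 3.** *Suppose $A$ is connected graded Frobenius, with socle $A_\ell=k\omega$. Then $\ell$ is critical. If $\mu|_{A_1}$ has a Jordan block of size $\geq 2$ with eigenvalue $1$, then $\ell-1$ is also critical.*

*Proof.* Let $\langle a,b\rangle$ be the coefficient of $\omega$ in $ab$, so that $\langle a,b\rangle=\langle b,\mu(a)\rangle$. We use the normalized cochain complex $\operatorname{Hom}(A_+^{\otimes *},A)$.

In weight $\ell$ this complex is $k\omega$, placed in degree $0$. So $\ell$ is critical.

In weight $\ell-1$ it is

$$A_{\ell-1}\longrightarrow\operatorname{Hom}(A_1,A_\ell),\qquad a\longmapsto\pm(v\mapsto va-av).$$

Multiplication by $E$ sends a central $a$ to the cochain $v\mapsto av$. Identify both terms with $A_1^*$, using $a\mapsto\langle a,-\rangle$ for the first. The differential becomes $\pm(\mu^*-1)$, and multiplication by $E$ is induced by the identity.

The transpose $\mu^*$ has the same Jordan blocks as $\mu$. A nonzero element of $\ker(\mu^*-1)\cap\operatorname{im}(\mu^*-1)$ is a nonzero class in $HH^0(A)$ killed by $E$. It is not a multiple of $E$, for degree reasons. So $\ell-1$ is critical. ∎

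**Proof of Theorem A.** By Lemmas 2 and 3, such a Jordan block gives two consecutive critical weights. This contradicts Lemma 1 in every characteristic. ∎

**Proof of Theorem B.**

(1) Suppose a generator exists, and put $T=(\mu_B-1)|_{B_1}$. Theorem A gives $B_1=\ker T\oplus\operatorname{im}T$. By (F3), $\operatorname{im}T\subseteq A_1$. So $z-a\in\ker T$ for some $a\in A_1$, and

$$\nabla_\sigma\cdot\delta=Tz=Ta=(\sigma^{-1}\mu_A-1)a.$$

If $\sigma=\mu_A$, the right side is zero. Conversely, if $\sigma=\mu_A$ and the divergence vanishes, then $\mu_B=\mathrm{id}$, and $B$ is BV by [G].

(2) If $A$ is BV, Theorem A forces $\mu|_{A_1}=\mathrm{id}$, hence $\mu=\mathrm{id}$. The converse is [G, T].

(3) The algebra $A^{(q)}$ is of the same kind as $A$. Its Nakayama automorphism is $q^{-1}\mu$ on $A_1$ and multiplies $t$ by a scalar.

In the AS-regular case this follows from (F3) and the bigrading of $A^{(q)}$. In the Frobenius case, the coefficient of $\omega t$ is a Frobenius form, and the claim follows from

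$$v(bt)=(bt)\,q^{-1}\mu(v)\quad(v\in A_1,\ b\in A_{\ell-1}),\qquad t\omega=q^\ell\omega t.$$

If $\mu$ is diagonalizable, every $A^{(q)}$ is therefore BV by [KK2, LZZ, Vo]. Otherwise $\mu|_{A_1}$ has a Jordan block of size $\ge2$, say with eigenvalue $q$. Then $A^{(q)}$ is not BV, by Theorem A. ∎

## 4. Dimension two

In this section $k$ is algebraically closed of characteristic $\ne2$. Let $V=k^n$ and $Q\in GL_n(k)$. Put

$$X^\dagger=QX^{\mathsf T}Q^{-1},\qquad M=Q(Q^{\mathsf T})^{-1}.$$

Then $\dagger$ is a trace-preserving anti-automorphism of $\operatorname{End}V$. It satisfies $X^{\dagger\dagger}=MXM^{-1}$ and $M^\dagger=M^{-1}$.

**Lemma 4.** *If $M$ is not diagonalizable, there are a nonzero nilpotent $N$ and a matrix $X$ with $N^\dagger=-N$ and $N=X+X^\dagger$.*

*Proof.* Let $U\neq1$ be the unipotent part of $M$. It is a polynomial in $M$. Uniqueness of the Jordan decomposition gives $U^\dagger=U^{-1}$. Put

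$$N=U-U^{-1}=U^{-1}(U+1)(U-1).$$

This is nilpotent, and it is nonzero because $U+1$ is invertible. Also $N^\dagger=-N$.

For all $X,Y$ we have

$$\operatorname{tr}\big((X+X^\dagger)Y\big)=\operatorname{tr}\big(X^\dagger(Y^\dagger+Y)\big).$$

So the orthogonal complement of $\operatorname{im}(1+\dagger)$ under the trace form is $\{Y:Y^\dagger=-Y\}$.

Such a $Y$ satisfies $Y^{\dagger\dagger}=Y$. It therefore commutes with $M$, and hence with $N$. Thus $NY$ is nilpotent and $\operatorname{tr}(NY)=0$. Since the trace form is nondegenerate, $N\in\operatorname{im}(1+\dagger)$. ∎

**Proof of Theorem C.** By the known positive results, it suffices to rule out a generator when $\mu$ is not diagonalizable. In each case we show that the matrix $N$ of Lemma 4 defines a weight-zero derivation with $EN=0$ in $HH^2(A)$.

*The AS-regular case.* By [Z], $A=T(V)/(r)$ with $r=\sum Q_{ij}x_i\otimes x_j$ and $Q$ invertible. This algebra is Koszul, with $\ell=2$ and $\mu|_V=-M^{-1}$; see [SG, §4.2]. So Lemma 4 applies.

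For every matrix $Y$ we have $(1\otimes Y)r=(Y^\dagger\otimes1)r$. Hence $(N\otimes1+1\otimes N)r=0$, and $N$ extends to a derivation of $A$.

In the Koszul complex, the cocycle $EN$ sends $r$ to the image in $A_2$ of

$$\pm(1\otimes N)r=\mp(N\otimes1)r=\mp(X\otimes1+1\otimes X)r.$$

Up to sign, this is the coboundary of $X:V\to A_1$. So $EN=0$.

*The Frobenius case.* Here $A=k\oplus V\oplus k\omega$, with $uv=\beta(u,v)\omega$ for $u,v\in V$. Write $\beta(u,v)=u^{\mathsf T}Q^{-1}v$. Then $\mu|_V=M$ and $\beta(Yu,v)=\beta(u,Y^\dagger v)$.

Thus $N$ extends to a derivation with $N(\omega)=0$. The normalized cocycle $EN$ is supported on $V\otimes V$, where it equals

$$\pm\beta(u,Nv)\,\omega=\pm\big(\beta(u,Xv)+\beta(Xu,v)\big)\omega.$$

Up to sign, this is the coboundary of the cochain that equals $X$ on $V$ and vanishes on $\omega$. So again $EN=0$.

In both cases there are no nonzero inner derivations of weight zero. Since $N|_V$ is nonzero and nilpotent, $N\notin kE=E\cdot HH^0(A)_0$. Hence $0$ is critical. By Lemma 2 or 3, so is $-2$ or $2$. Since $2\ne0$ in $k$, Lemma 1 rules out a generator. ∎

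## 5. Hopf algebras

Here we show that a generator must agree with the ordinary divergence on each $x_i\partial_i$. The sum of these derivations is inner, although its divergence is $n$.

**Proof of Theorem D.** Suppose first that $n=0$ in $k$. Then $U(\mathfrak g_n)=k[x_1,\dots,x_n][z;\sum x_i\partial_i]$ is Calabi–Yau by (F3). Also $\operatorname{tr}\operatorname{ad}=0$ on $\mathfrak g_n$, so $u(\mathfrak g_n)$ is symmetric [S]. Both algebras are BV.

Conversely, let $\Delta$ be a generator. Let $R$ be the subalgebra of $H$ generated by the $x_i$. It is a polynomial ring or a truncated polynomial ring. Let $P$ be the subalgebra generated by $z$. Then $H=R\otimes P$ as a vector space, and for homogeneous $a,b\in R$,

$$af(z)\cdot bg(z)=ab\,f(z+\deg b)\,g(z).\tag{3}$$

Let $I=(x_1,\dots,x_n)$. Then $I/I^2$ is a free left module over $H/I=P$, with basis $x_1,\dots,x_n$. Moreover,

$$[h,x_i]\in Px_i+I^2\qquad\text{for all }h\in H.\tag{4}$$

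Let $e_{ij}$ be the derivation of $H$ that equals $x_i\partial_j$ on $R$ and kills $z$. Put $c_i=\Delta(e_{ii})\in Z(H)$. We claim that $c_i\equiv1\pmod I$. Fix $j\ne i$.

*Case 1: $H=U(\mathfrak g_n)$, or the characteristic is odd.* Let $\partial_i^{(2)}$ be the second divided derivative on $R$. In the truncated case this is $\partial_i^2/2$. The operator $F=x_ix_j\partial_i^{(2)}$ preserves degree and satisfies

$$F(ab)-F(a)b-aF(b)=e_{ii}(a)\,e_{ji}(b).$$

Extend it by $F(af(z))=F(a)f(z)$. By (3), the same identity holds on $H$. So the cup product $e_{ii}e_{ji}$ vanishes in $HH^2(H)$.

Since $[e_{ii},e_{ji}]=-e_{ji}$, equation (2) shows that

$$(c_i-1)e_{ji}-\Delta(e_{ji})e_{ii}$$

is an inner derivation. Evaluate it at $x_i$ and take the coefficient of $x_j$ in $I/I^2$. By (4), $c_i\equiv1\pmod I$.

*Case 2: $H=u(\mathfrak g_n)$ in characteristic two.* Both $e_{ii}$ and $e_{ij}$ take values in the square-zero ideal $x_iH=Hx_i$. So their cup product is zero.

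Since $[e_{ii},e_{ij}]=e_{ij}$, equation (2) shows that $(c_i+1)e_{ij}-\Delta(e_{ij})e_{ii}$ is inner. Evaluate it at $x_j$ and take the coefficient of $x_i$. By (4), $c_i\equiv-1=1\pmod I$.

This proves the claim. Now $\sum_ie_{ii}=\operatorname{ad}z$ is inner, so $\sum_ic_i=0$. Reducing modulo $I$ gives $n=0$ in $k$.

For the last assertion of the theorem, take $u(\mathfrak g_2)$ if $p$ is odd and $u(\mathfrak g_3)$ if $p=2$. Their dimensions are $p^3$ and $16$. ∎

## 6. A BV algebra with non-semisimple Nakayama automorphism

We now prove Theorem E. Let $\operatorname{char}k=0$, and let $q\in k^\times$ not be a root of unity. Put

$$C=k[u,v]\big[z;(u^2+v^2)\partial_u\big],\qquad B=C[t;\sigma],\qquad \sigma(u,v,z)=(qu,-qv,qz).$$

Thus $v$ is central in $C$, and the remaining relation of $C$ is

$$r=zu-uz-u^2-v^2.$$

As an iterated graded Ore extension, $B$ is noetherian, Koszul and AS-regular of dimension four.

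Let $\alpha,\beta,\gamma,\eta\in B^!$ be dual to $u,v,z,t$, and put $\rho=\gamma\alpha$. In $C^!$ we have

$$\alpha^2=\beta^2=\alpha\gamma=-\rho,\qquad\gamma^2=0,\qquad\beta\alpha=-\alpha\beta,\qquad\beta\gamma=-\gamma\beta.$$

So $C^!=S\oplus\beta S$, where $S$ is the subalgebra with basis $1,\alpha,\gamma,\rho$. The top component of $C^!$ is $k\beta\rho$, which gives $\operatorname{hdet}\sigma=-q^3$. By (F3),

$$\mu_B(u,v,z,t)=\big(q^{-1}u,\ -q^{-1}v,\ q^{-1}(z+2u),\ -q^3t\big).$$

This automorphism is not semisimple. We compute $HH^*(B)$ and exhibit a BV operator.

### Step 1: only two biweights occur

Give $u,v,z$ bidegree $(1,0)$ and $t$ bidegree $(0,1)$. We also keep track of parity in $v$. The differential of $K_B$ is the graded commutator with $\xi+\theta$, where

$$\xi=\alpha\otimes u+\beta\otimes v+\gamma\otimes z,\qquad\theta=\eta\otimes t.$$

The cocycles $\xi$ and $\theta$ represent the Euler derivations of the two gradings.

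Let $K_C^{w,\epsilon}$ be the part of $K_C$ of weight $w$ and parity $\epsilon$. Put $\chi=(-1)^\epsilon q^w$. For $c\in K_C^{w,\epsilon}$ we have $\theta c=(-1)^{|c|}\chi\,c\theta$.

For $j\ge0$, the part of $K_B$ of biweight $(w,j)$ and parity $\epsilon$ is

$$K_C^{w,\epsilon}\,t^j\ \oplus\ K_C^{w,\epsilon}\,\theta t^j.$$

The second summand is a subcomplex. The component of the differential from the first summand to the second is

$$ct^j\longmapsto(-1)^{|c|}(\chi-1)\,c\theta t^j.$$

If $\chi\ne1$, this part of $K_B$ is the cone of an isomorphism, so it is acyclic. Since always $j\ge-1$, cohomology occurs only when $j=-1$ or $(w,\epsilon)=(0,0)$.

On the other hand, (F1) identifies $HH^*(B)_{(w,j)}$ with $H_{4-*}(B,B_{\mu})_{(w+3,j+1)}$. On chains of this bidegree, the eigenvalues of $\mu_B$ are among $\pm q^{3j-w}$. By (F2), nonzero cohomology requires $w=3j$.

Only the biweights $(0,0)$ and $(-3,-1)$ remain. The second contributes the line $B^!_4\otimes1$, spanned by a class $\tau\in HH^4(B)$. The first contributes

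$$\mathcal H=H^*(K_C^{0,0})\otimes\Lambda(\theta).$$

### Step 2: the product on $\mathcal H$

Let $C^+$ be the part of $C$ that is even in $v$, and put $L=\bigoplus_{i=0}^2S_i\otimes C_i^+$. The element $\beta\otimes v$ graded-commutes with $L$, and $\xi-\beta\otimes v\in L$. So $L$ is a differential graded subalgebra of $K_C^{0,0}$.

The odd part of $C$ is $vC^+$, and $v$ is not a zero divisor. Hence

$$K_C^{0,0}=L\oplus(\beta\otimes v)L=L\oplus\xi L,$$

and multiplication by $\xi$ is injective on $L$. The second decomposition is one of complexes. Therefore

$$\mathcal H=\Lambda(\xi,\theta)\otimes H^*(L).$$

The differential $L^0\to L^1$ is zero. The space $L^1$ consists of the linear endomorphisms of $\operatorname{span}(u,z)$, and

$$L^2=\rho\otimes\operatorname{span}(u^2,uz,z^2,v^2).$$

The differential $L^1\to L^2$ applies an endomorphism to $r$ by the Leibniz rule. In the table, each endomorphism kills the other generators.

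| Endomorphism | Coefficient of $\rho$ in its differential |
|---|---|
| $u\mapsto u$ | $v^2-u^2$ |
| $z\mapsto z$ | $v^2+u^2$ |
| $u\mapsto z$ | $-(zu+uz)=-(2uz+u^2+v^2)$ |
| $z\mapsto u$ | $0$ |

So $H^*(L)$ has basis $1,N,\varphi$, where $N$ is the derivation $z\mapsto u$ and $\varphi=[\rho\otimes z^2]$. We have $N^2=0$ by graded commutativity. We have $N\varphi=\varphi^2=0$ because $L$ vanishes above degree two.

### Step 3: the bracket

We claim that the bracket vanishes on $\mathcal H$. It suffices to check the algebra generators $\xi,\theta,N,\varphi$.

The operators $[\xi,-]$ and $[\theta,-]$ vanish in biweight $(0,0)$. Also $[N,N]=0$.

The cocycle $\varphi$ sends $r$ to $z^2$ and the other five defining relations of $B$ to zero. Acting on the relation space, $N$ kills $r$ and preserves the span of those five relations. So $[N,\varphi]$ is represented by $\rho\otimes(uz+zu)$. This is a coboundary by the table.

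To see that $[\varphi,\varphi]=0$, replace $r$ by $r+sz^2$ over $k[[s]]$. After the faithfully flat base change $s=h^2$ and the substitution $u'=u-hz$, this relation becomes

$$(1-h)\,zu'=(1+h)\,u'z+u'^2+v^2.$$

It defines an Ore extension of $k[[h]][u',v]$, and $\sigma$ extends to it. So we have a flat graded deformation of $B$ over $k[[s]]$, with first-order class $\pm\varphi$. Associativity at order $s^2$ gives $[\varphi,\varphi]=0$. This proves the claim.

Finally,

$$[\xi,\tau]=-3\tau,\qquad[\theta,\tau]=-\tau,\qquad[N,\tau]=0.\tag{5}$$

The first two equations record the biweight of $\tau$. The third holds because $N$ acts nilpotently on the line $W_4$.

### Step 4: the BV operator

On $\mathcal H=\Lambda(\xi,\theta)\otimes H^*(L)$, let $\Delta$ be the odd derivation with

$$\Delta(\xi)=3,\qquad\Delta(\theta)=1,\qquad\Delta(H^*(L))=0.$$

Set $\Delta(\tau)=0$. Then $\Delta^2=0$.

Equation (1) holds on $\mathcal H$ because both sides vanish. Suppose one argument is $\tau$.

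- If the other argument is $1$, the equation is trivial.
- If it has degree at least two, both sides lie in $HH^{\ge5}(B)=0$.
- If it is a class $D$ of degree one, the equation says $[D,\tau]=-\Delta(D)\tau$, which is (5).

So $B$ is BV, and Theorem E is proved. ∎

The same presentation with $q=1$ defines an algebra that is not BV, by Theorem A.
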